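# Short proofs for graphs with multiply transitive matchings

Claude

*Autonomous unpublished manuscript*

**Abstract.** A matching with $m$ edges is *permutable* if its stabilizer induces $S_m$ on it. We give a short, elementary proof of the theorem of Schaefer and Swartz that a connected arc-transitive graph with such a matching has degree at least $m$ when $m\ge4$. The same tools give their theorem on normal quotients, with an additional case when $m=7$. Finally, a parity argument determines the graphs with a 2-transitive perfect matching, and shows that their list omits two infinite families.

## 1. Introduction

Throughout, groups are finite and graphs are finite and simple. Let $\mathcal M$ be a matching with $m$ edges in a graph $\Gamma$, and let $G\le\operatorname{Aut}(\Gamma)$. We call $\mathcal M$ a *$G$-permutable $m$-matching* if its setwise stabilizer $G_{\mathcal M}$ induces $S_m$ on it. The prefix is dropped when $G=\operatorname{Aut}(\Gamma)$. We call $\mathcal M$ *2-transitive* if $\operatorname{Aut}(\Gamma)_{\mathcal M}$ is 2-transitive on it.

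Permutable matchings were proposed by Zaslavsky. Both notions were studied by Schaefer and Swartz [9], whose paper has three main theorems, and we know of no other proofs of these. We treat all three by shorter arguments. The first is proved exactly as stated there, and the other two in amended form.

Section 2 fixes notation and Section 3 contains examples. In Section 4, which is independent of the examples, we prove the degree bound [9, Theorem 1.1].

**Theorem 1.1.** *Let $\Gamma$ be a connected $G$-arc-transitive graph of degree $d$ with a $G$-permutable $m$-matching. Then $d\ge m$, unless $m=3$ and $\Gamma=C_{3k}$ with $k\ge2$.*

The proof in [9] follows composition factors along a chain of kernels for $m\ge6$. It uses Tutte's theorem for cubic graphs and an analysis of shortest paths for $(m,d)=(5,4)$. Here one minimal subgroup settles every case with $m\ge4$ except $(5,4)$, which takes a short Sylow argument. This also closes a gap: the path analysis never uses arc-transitivity, and Construction 3.1 shows that it is needed.

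Section 5 concerns normal quotients. The terms are defined in Section 2.

**Theorem 1.2.** *Let $\Gamma$ be a connected $G$-arc-transitive, $G$-locally primitive graph of degree $m\ge6$ with a $G$-permutable $m$-matching. Let $N\trianglelefteq G$ have more than two orbits on vertices, and suppose that $\Gamma_N$ has no permutable $m$-matching. Then $(\Gamma_N,G/N)$ is locally-$S_m$, its vertex stabilizers are isomorphic to $S_m$, and either*

1. *$\Gamma_N$ is near-polygonal, with a $G/N$-invariant set of cycles; or*
2. *$m=7$ and $\Gamma_N$ is $(G/N,3)$-arc-transitive.*

For $m\ne7$ this contains [9, Theorem 1.2]. A single centralizer replaces the Thompson–Wielandt type theorem and the three-way case analysis used there.

For $m=7$ we prove less than the statement in [9], which omits case (2) because its proof overlooks the outer automorphism of $S_6$. That case occurs (Proposition 3.3), and then no invariant set of cycles exists. We have not decided whether these graphs are always near-polygonal with respect to a non-invariant set.

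Section 6 deals with perfect matchings. For a graph $\Gamma$ with a specified perfect matching $\mathcal M$, let $\Gamma^*$ be the complement of $\Gamma$ with the edges of $\mathcal M$ restored. The symbol $\vee$ denotes the join, and the other graphs below are defined in Section 3.

**Theorem 1.3.** *Let $m\ge2$. A connected graph on $2m$ vertices has a 2-transitive perfect matching if and only if it is one of the following:*

1. *$K_{2m}$, $K_m\vee\overline K_m$ or $K_m\veebar\overline K_m$;*
2. *$D(\mathcal T)$, where $\mathcal T$ is a 2-transitive two-graph on $m$ points;*
3. *the Paley incidence graph $\Pi_m$, or $\Pi_m^*$, where $m\equiv3\pmod4$ is a prime power;*
4. *$\Delta\veebar\overline\Delta$ or $(\Delta\veebar\overline\Delta)^*$, where $\Delta$ is a self-complementary arc-transitive graph on $m$ vertices.*

The list in [9, Theorem 1.3] contains only $K_{m,m}$ and $K_m\veebar K_m$ from (2), and only the case $\Delta=C_5$ of (4). That theorem is false as stated, as Proposition 3.7 shows.

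The argument in [9] uses twenty lemmas, an eigenvalue computation, the classification of symmetric spreads [3], and classifications of symmetric designs. Ours uses three short lemmas and no consequence of the classification of finite simple groups. Its only outside input is Berggren's theorem on tournaments, which identifies the graphs in (3). Explicit lists of the objects $\mathcal T$ and $\Delta$ are due to Taylor [10] and Peisert [7], and are not needed in the proof.

The classification of permutable perfect matchings in [9] is unaffected.

**Corollary 1.4.** *A connected graph with a permutable perfect matching of size $m$ is $K_{2m}$, $K_m\vee\overline K_m$, $K_m\veebar\overline K_m$, $K_{m,m}$, $K_m\veebar K_m$, $C_6$ or $K_{2,2,2}$.*

## 2. Background

### 2.1. Groups acting on graphs

We write $\Gamma(\alpha)$ for the neighborhood of $\alpha$ and $G_{\alpha\beta\dots}$ for a pointwise stabilizer. The kernel of $G_\alpha$ on $\Gamma(\alpha)$ is $G_\alpha^{[1]}$.

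An *$s$-arc* is a walk of length $s$ without immediate reversals, and an *arc* is a 1-arc. The graph is *$(G,s)$-arc-transitive* if $G$ is transitive on its $s$-arcs. It is *$G$-locally primitive* if each $G_\alpha$ is primitive on $\Gamma(\alpha)$. The pair $(\Gamma,G)$ is *locally-$S_m$* if the degree is $m$ and each $G_\alpha$ induces $S_m$ on $\Gamma(\alpha)$. A graph is *near-polygonal* if it has a set of cycles of one length such that every path of length two lies in exactly one of them.

Groups of prime order count as simple. We use three textbook facts.

- **(F1)** If $n\ge3$ and $n\ne4$, every proper subgroup of $A_n$ has index at least $n$. Indeed, $A_n$ is simple and too large to embed in $S_{n-1}$.
- **(F2)** A nonabelian simple subnormal subgroup centralizes every normal subgroup that does not contain it [5, 6.5.2].
- **(F3)** Every automorphism of $S_n$ is inner unless $n=6$. An outer automorphism of $S_6$ maps point stabilizers to transitive subgroups.

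Theorem 1.1 needs only (F1).

### 2.2. Normal quotients

For $N\trianglelefteq G$, the *normal quotient* $\Gamma_N$ has the $N$-orbits as vertices. Two orbits are adjacent when an edge of $\Gamma$ joins them. We include the proof of the following standard fact.

**Lemma 2.1.** *Let $\Gamma$ be connected, $G$-arc-transitive and $G$-locally primitive, and let $N\trianglelefteq G$ have more than two orbits. Then the quotient map is bijective on neighborhoods, $N$ is the kernel of $G$ on $\Gamma_N$, and $N_\alpha=1$ for every vertex $\alpha$.*

*Proof.* No edge lies inside an orbit, by arc-transitivity and connectedness. The orbits cut $\Gamma(\alpha)$ into a $G_\alpha$-invariant partition. If it had one part, $\Gamma_N$ would be $K_2$, so its parts are singletons. Hence an element fixing $\alpha$ and every orbit fixes each neighbor of $\alpha$, and by connectedness it is trivial. The remaining claims follow. ∎

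## 3. Constructions of graphs with multiply transitive matchings

We begin with a connected graph of degree 4 that has a permutable 5-matching.

**Construction 3.1.** Represent the Petersen graph on the 2-subsets of $\{1,\dots,5\}$, so that each edge omits one symbol, and subdivide every edge. For each $i$, add adjacent vertices $\alpha_i,\beta_i$, and join both to the three subdivision vertices that omit $i$. Take two copies of the result and join corresponding Petersen vertices.

The group $S_5$ acts on this graph and permutes the five edges $\{\alpha_i,\beta_i\}$ of one copy naturally.

Next we realize case (2) of Theorem 1.2, adapting the covering construction of [9, Section 3]. Let $\Sigma$ be the Hoffman–Singleton graph (see [2, §13.1]). It has degree 7, girth 5 and diameter 2, so every 3-arc lies in a unique pentagon. The group $H=\operatorname{Aut}(\Sigma)$ is 3-arc-transitive, with vertex stabilizer $S_7$.

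**Construction 3.2.** Fix a vertex $\alpha$ of $\Sigma$. Consider 1-chains over $\mathbb Z_5$, where $[\gamma,\delta]=-[\delta,\gamma]$ and $\partial[\gamma,\delta]=\delta-\gamma$. The vertices of $\Gamma$ are the pairs $(\gamma,z)$ with $\partial z=\gamma-\alpha$. Join $(\gamma,z)$ to $(\delta,z+[\gamma,\delta])$ for each $\delta\in\Sigma(\gamma)$. Let $G$ consist of the maps
$$(\gamma,z)\mapsto(\gamma^h,z^h+y),\qquad h\in H,\quad \partial y=\alpha^h-\alpha,$$
and let $N$ consist of those with $h=1$.

**Proposition 3.3.** *The triple $(\Gamma,G,N)$ satisfies the hypotheses of Theorem 1.2 with $m=7$. Case (2) holds and case (1) fails.*

*Proof.* Closed walks at $\alpha$ span $\ker\partial$, so $\Gamma$ is connected. By construction $(\Gamma,G)$ is arc-transitive and locally-$S_7$, with $\Gamma_N=\Sigma$ and $G/N=H$.

Write $\Sigma(\alpha)=\{\beta_1,\dots,\beta_7\}$. Let $z_i$ be the sum of the 36 oriented pentagons that begin with $(\alpha,\beta_i)$. The coefficient of $[\alpha,\beta_i]$ is $36$ in $z_i$ and $-6$ in every other $z_j$, so the $z_i$ are distinct. The edges $\{(\alpha,z_i),(\beta_i,z_i+[\alpha,\beta_i])\}$ therefore form a matching. The maps with $h\in H_\alpha$ and $y=0$ induce $S_7$ on it.

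Suppose that $\Sigma$ has a permutable 7-matching $\mathcal M$, with $\{\alpha,\beta\}\in\mathcal M$. Then $Y=H_{\mathcal M}\cap H_{\alpha\beta}$ induces at least $A_6$, so it has index at most 2 in $H_{\alpha\beta}\cong S_6$. The 36 vertices adjacent to neither $\alpha$ nor $\beta$ correspond to the pentagons through $\{\alpha,\beta\}$, and so form one $H_{\alpha\beta}$-orbit. The $Y$-orbits on them thus have size at least 18. The twelve ends of the other matching edges form a $Y$-invariant set, so each is adjacent to $\alpha$ or $\beta$. This gives a cycle of length at most 4, a contradiction.

Finally, by 3-arc-transitivity, a nonempty $H$-invariant set of cycles covers each path of length two at least six times. ∎

We turn to the graphs of Theorem 1.3. Each has vertex set $\Omega\times\mathbb Z_2$ and contains the matching $\mathcal M=\{\{(x,0),(x,1)\}:x\in\Omega\}$. We describe the remaining edges and check that $\mathcal M$ is 2-transitive. Passing to $\Gamma^*$ does not change the stabilizer of $\mathcal M$.

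**Construction 3.4.** Let $s$ be a function from the 2-subsets of $\Omega$ to $\mathbb Z_2$. Its *two-graph* $\mathcal T$ is the set of triples $\{x,y,z\}$ with $s(xy)+s(yz)+s(zx)=1$. Form $D(\mathcal T)$ by joining $(x,i)$ to $(y,i+s(xy))$ whenever $x\ne y$.

Suppose that $s'$ has the same two-graph. Fix $w\in\Omega$, and put $f(w)=0$ and $f(x)=s(wx)+s'(wx)$ for $x\ne w$. Then $s'(xy)=s(xy)+f(x)+f(y)$, so $(x,i)\mapsto(x,i+f(x))$ is an isomorphism between the two graphs. Thus $D(\mathcal T)$ is well defined, and every permutation of $\Omega$ preserving $\mathcal T$ lifts to it. We call $\mathcal T$ *2-transitive* if these permutations form a 2-transitive group, and then $\mathcal M$ is 2-transitive.

The empty two-graph gives $K_m\veebar K_m$, which is two cliques joined by a perfect matching. The complete two-graph gives $K_{m,m}$.

**Construction 3.5.** Let $\Omega=\operatorname{GF}(m)$ with $m\equiv3\pmod4$. The *Paley tournament* has an arc $(x,y)$ when $y-x$ is a nonzero square. Form $\Pi_m$ by joining $(x,0)$ to $(y,1)$ for each such arc.

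Every map $x\mapsto ax+b$ with $a\ne0$ lifts to $\Pi_m$, with the two levels interchanged when $a$ is a nonsquare. These maps form a 2-transitive group.

**Construction 3.6.** For a graph $\Delta$ on $\Omega$, form $\Delta\veebar\overline\Delta$ by placing $\Delta$ on level 0 and its complement on level 1.

This is the *complementary prism* of $\Delta$, whose symmetry is studied in [6]. Automorphisms of $\Delta$ lift to it. So does any isomorphism $\Delta\to\overline\Delta$, with the levels interchanged. If $\Delta$ is arc-transitive and self-complementary, these maps generate a 2-transitive group on $\Omega$.

**Proposition 3.7.** *The following graphs have 2-transitive perfect matchings and are not listed in [9, Theorem 1.3]: the icosahedron with its six long diagonals added, and the complementary prism of the Paley graph of order 9.*

*Proof.* The rotation group of the icosahedron is 2-transitive on the diagonals. The first graph is 6-regular on 12 vertices, and the only such graphs on the list are $K_{6,6}$ and $K_6\veebar K_6$. Our graph contains triangles. It contains no $K_6$, since the icosahedron is planar and no diagonal lies in a triangle.

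The second graph arises from Construction 3.6 and is 5-regular on 18 vertices. The regular graphs of that order on the list have degree 9 or 17. ∎

## 4. The degree of a graph with a permutable matching

The main step is the following observation.

**Lemma 4.1.** *Let a group $Y$ act, not necessarily faithfully, on a connected graph of degree $d$, fixing an arc. Let $\pi:Y\to T$ be a surjective homomorphism. If every proper subgroup of $T$ has index at least $d$, then $\pi$ maps the kernel of the action onto $T$.*

*Proof.* Choose $X\le Y$ minimal with $\pi(X)=T$. A proper subgroup of $X$ has a proper image, and hence has index at least $d$. So every $X$-orbit of size less than $d$ is a single point. If $X$ fixes an arc $(\gamma,\delta)$, it permutes the other $d-1$ neighbors of $\gamma$ and of $\delta$, and therefore fixes them. By connectedness, $X$ fixes every vertex. ∎

Because $A_4$ has a subgroup of index 3, degree 4 needs one more step. For the next two lemmas, let $\Gamma$ be connected and $G$-arc-transitive, let $e=\{\alpha,\beta\}$ be an edge, and put
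$$L=G_{\alpha\beta},\qquad K=G_\alpha^{[1]}.$$
Comparing characteristic subgroups of $K$ and $L$ is the classical method of Sims, Thompson and Wielandt. Much more than Lemma 4.3 is known about stabilizers in degree 4 (see [8]), but we prove what we need directly.

**Lemma 4.2.**

(a) *A subgroup normal in both $G_\alpha$ and $G_e$ is trivial. In particular, a subgroup characteristic in both $K$ and $L$ is trivial.*

(b) *If $L\ne1$, then $L$ has a simple subnormal subgroup $S$ with $S\cap K=1$.*

*Proof.* (a) Connectedness gives $G=\langle G_\alpha,G_e\rangle$, and a normal subgroup of $G$ that fixes one vertex fixes them all. For the second claim, note that $K\trianglelefteq G_\alpha$ and $L\trianglelefteq G_e$.

(b) Otherwise every simple subnormal subgroup of $L$ lies in $K$. As $K\trianglelefteq L$, the two groups then have the same simple subnormal subgroups. These generate a nontrivial subgroup characteristic in both, contrary to (a). ∎

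**Lemma 4.3.** *If $\Gamma$ has degree 4, then $L$ has a normal Sylow 3-subgroup.*

*Proof.* We have $L/K\le S_3$. If $3\nmid|L/K|$, then $K$ and $L$ have the same 3-elements, and these generate the trivial group by Lemma 4.2(a). So assume that $L/K$ is $A_3$ or $S_3$. The group $S$ of Lemma 4.2(b) embeds subnormally in $L/K$, and so has order 3.

Having a normal Sylow 3-subgroup is inherited by subgroups and direct products. Hence every group $X$ has a least normal subgroup $R(X)$ whose quotient has this property. It is characteristic, and $R(K)\le R(L)$.

Use bars for images in $L/R(K)$. The Sylow 3-subgroup $P$ of $\overline K$ is normal in $\overline L$. Thus $P\overline S$ is a subnormal Sylow 3-subgroup of $\overline L$, and is therefore normal. It follows that $R(L)=R(K)$, and this group is trivial by Lemma 4.2(a). ∎

*Proof of Theorem 1.1.* The cases $m\le2$ are immediate. If $m=3$ and $d<3$, then $\Gamma=C_n$ with $n\ge6$, and 3 divides $|\operatorname{Aut}(\Gamma)|=2n$.

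Let $m\ge4$, and let $e=\{\alpha,\beta\}$ belong to the matching $\mathcal M$. The group $G_{\mathcal M}\cap G_e$ induces $S_{m-1}$ on $\mathcal M\setminus\{e\}$, and $G_{\mathcal M}\cap G_{\alpha\beta}$ has index at most 2 in it. So some $Y\le G_{\alpha\beta}$ maps onto $A_{m-1}$. Since $Y$ acts faithfully on $\Gamma$, Lemma 4.1 shows that $A_{m-1}$ has a proper subgroup of index less than $d$.

For $m\ne5$, (F1) gives $d\ge m$. For $m=5$ we get $d\ge4$, as $A_4$ has no subgroup of index 2. If $d=4$, then by Lemma 4.3 the group $Y$ has a normal Sylow 3-subgroup. The same would then hold for its quotient $A_4$, which is false. ∎

## 5. Normal quotients of graphs of degree $m$ with a permutable $m$-matching

We first examine locally-$S_m$ graphs, keeping the notation $\alpha,\beta,K,L$. For related descriptions of their stabilizers, see [4].

**Lemma 5.1.** *Let $\Gamma$ be connected and $G$-arc-transitive, and let $(\Gamma,G)$ be locally-$S_m$ with $m\ge6$. If $K\ne1$, then $\Gamma$ has a permutable $m$-matching.*

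*Proof.* Put $U=\Gamma(\beta)\setminus\{\alpha\}$. If $K$ were trivial on $U$, then $K=G_\beta^{[1]}$ would be normal in $G_e$, contrary to Lemma 4.2(a). Since $K\trianglelefteq L$, it therefore induces at least $A_{m-1}$ on $U$.

The group $S$ of Lemma 4.2(b) embeds subnormally in $L/K\cong S_{m-1}$. So it is nonabelian, and it centralizes $K$ by (F2). Hence the normal subgroup $C=C_{G_\alpha}(K)$ of $G_\alpha$ acts nontrivially on $\Gamma(\alpha)$, and thus transitively. Moreover, $C_\beta$ is trivial on $U$, because there it commutes with $A_{m-1}$.

Choose $\gamma\in U$ and put $X=CL_\gamma$. Then
$$X_\beta=C_\beta L_\gamma=L_\gamma,\qquad KX=CKL_\gamma=CL=G_\alpha.$$
So the $X$-orbit of $(\beta,\gamma)$ contains exactly one arc $(\beta_i,\gamma_i)$ from each $\beta_i\in\Gamma(\alpha)$, and $X$ induces $S_m$ on these arcs. Since $K$ moves $\gamma$, we have $\gamma\notin\Gamma(\alpha)$, and so no $\gamma_i$ lies in $\Gamma(\alpha)$.

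By 2-transitivity, the $\gamma_i$ are pairwise distinct or all equal. In the first case the edges $\{\beta_i,\gamma_i\}$ form the required matching. In the second, $\Gamma(\gamma)=\Gamma(\alpha)$, and applying $K$ gives the same equality for every vertex of $U$. Then $\Gamma=K_{m,m}$, in which any perfect matching is permutable. ∎

The construction of cycles in the next proof is a special case of Zhou's criterion [12].

**Lemma 5.2.** *With $\Gamma$, $G$ and $m$ as in Lemma 5.1, suppose that $K=1$. Then $\Gamma$ is near-polygonal with a $G$-invariant set of cycles, or $m=7$ and $\Gamma$ is $(G,3)$-arc-transitive.*

*Proof.* The group $L\cong S_{m-1}$ acts as the full symmetric group on both $\Gamma(\alpha)\setminus\{\beta\}$ and $\Gamma(\beta)\setminus\{\alpha\}$. The two actions differ by an automorphism of $S_{m-1}$. If it is outer, (F3) gives the second conclusion. So suppose that the actions are equivalent.

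Call a 3-arc $(\gamma_0,\gamma_1,\gamma_2,\gamma_3)$ *straight* if $G_{\gamma_0\gamma_1\gamma_2}=G_{\gamma_1\gamma_2\gamma_3}$. Straightness is preserved by $G$ and by reversal. By the equivalence, each 2-arc extends uniquely to a walk $(\gamma_i)_{i\in\mathbb Z}$ in which any four consecutive vertices form a straight 3-arc.

As $G$ is 2-arc-transitive, some $g\in G$ maps $(\gamma_0,\gamma_1,\gamma_2)$ to $(\gamma_1,\gamma_2,\gamma_3)$. Uniqueness gives $\gamma_i=\gamma_0^{g^i}$ for all $i$, so the walk runs around a cycle. These cycles form a single $G$-orbit, and each path of length two lies in exactly one of them. ∎

*Proof of Theorem 1.2.* By Lemma 2.1, $\Gamma_N$ has degree $m$ and $G/N$ acts faithfully on it. Since $G_{\mathcal M}$ is 2-transitive on the matching $\mathcal M$, the images of its edges in $\Gamma_N$ are pairwise disjoint, or all equal, or meet pairwise in one vertex. The first possibility is excluded by hypothesis.

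Suppose that the images are all equal. A subgroup of index at most 2 in $G_{\mathcal M}$ then fixes an arc of $\Gamma_N$, and it has a subgroup $Y$ inducing $A_m$ on $\mathcal M$. By (F1) and Lemma 4.1, applied to $\Gamma_N$, the group $Y\cap N$ also induces $A_m$. So a nonidentity element of $N$ stabilizes an edge of $\mathcal M$. It fixes both ends, as they lie in different $N$-orbits, contradicting Lemma 2.1.

The images are therefore $m>3$ distinct edges that meet pairwise, so they are the $m$ edges at one vertex. Hence $(\Gamma_N,G/N)$ is locally-$S_m$. Its local kernel is trivial by Lemma 5.1, and Lemma 5.2 completes the proof. ∎

## 6. Graphs with a 2-transitive perfect matching

Let $\Gamma$ be connected, with a 2-transitive perfect matching $\mathcal M=\{e_1,\dots,e_m\}$, where $m\ge2$. Put $M=\operatorname{Aut}(\Gamma)_{\mathcal M}$. The number $t$ of edges between $e_i$ and $e_j$ is the same for all $i\ne j$, and $1\le t\le4$.

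As in [9], we pass between $\Gamma$ and $\Gamma^*$, which replaces $t$ by $4-t$. Only $t=2$ and $t=1$ need attention.

### 6.1. The case $t=2$

**Lemma 6.1.** *If $t=2$, then $\Gamma\cong D(\mathcal T)$ for an $M$-invariant two-graph $\mathcal T$ on $\mathcal M$.*

*Proof.* The two edges between $e_i$ and $e_j$ are disjoint, for otherwise an element interchanging $e_i$ and $e_j$ would fix their common vertex. Labeling the ends of each $e_i$ by 0 and 1 now exhibits $\Gamma$ as a graph $D(\mathcal T)$. A triple lies in $\mathcal T$ exactly when the six edges between its members form a hexagon rather than two triangles. So $M$ preserves $\mathcal T$. ∎

### 6.2. The case $t=1$

The key is the sign of an element of $M$ as a permutation of the vertices. The next lemma is an elementary instance, in index two, of the Frobenius–Wielandt theorem [11].

**Lemma 6.2.** *Let $t=1$, and let $g\in M$ stabilize $e_i$. Then $g$ is odd on $V(\Gamma)$ if and only if it interchanges the ends of $e_i$.*

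*Proof.* Consider a cycle of $g$ on $\mathcal M\setminus\{e_i\}$, of length $l\ge1$ and containing $e_j$. Then $g^l$ stabilizes $e_i$, $e_j$ and the unique edge between them, so it fixes both ends of $e_j$. The $2l$ vertices covered by this cycle thus form two $g$-cycles of length $l$. Hence $g$ is even on $V(\Gamma)\setminus e_i$. ∎

**Lemma 6.3.** *If $t=1$, then either $\Gamma\cong K_m\veebar\overline K_m$, or we can write $e_i=\{\alpha_i,\beta_i\}$ so that one of the following holds:*

(a) *$\Gamma=\Delta\veebar\overline\Delta$, where the graph $\Delta$ induced on the $\alpha_i$ is self-complementary and arc-transitive;*

(b) *the edges outside $\mathcal M$ are the $\{\alpha_i,\beta_j\}$ with $(i,j)$ an arc of a vertex- and arc-transitive tournament.*

*Proof.* The arcs outside $\mathcal M$ correspond bijectively to the pairs $(i,j)$ with $i\ne j$, so $M$ is transitive on them. In particular, their initial vertices lie in one $M$-orbit. If $M$ is intransitive on vertices, it has two orbits, each meeting every $e_i$ once. All edges outside $\mathcal M$ then lie inside one of these, and $\Gamma\cong K_m\veebar\overline K_m$.

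Suppose that $M$ is transitive, so that every $e_i$ is reversed by some element. By Lemma 6.2, the subgroup $M^+$ of even elements has index 2 and contains every vertex stabilizer. It therefore has two orbits $A$ and $B$, which the odd elements interchange. An element reversing $e_i$ is odd, so $e_i=\{\alpha_i,\beta_i\}$ with $\alpha_i\in A$ and $\beta_i\in B$.

Let $R$ be the set of pairs $(i,j)$ whose arc starts in $A$, and let $R'$ be the set of those whose arc starts in $B$. These are the two $M^+$-orbits on pairs, and the odd elements interchange them. The reverse of $R$ is also an $M^+$-orbit. If it is $R$, then $R$ and $R'$ are isomorphic complementary graphs, and (a) holds. If it is $R'$, then $R$ is a tournament, and (b) holds. ∎

*Proof of Theorem 1.3.* The graphs in (1) visibly have permutable perfect matchings, and Constructions 3.4–3.6 provide 2-transitive ones in (2)–(4). All these graphs are connected, since any two matching edges are joined by an edge.

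Conversely, $t=4$ gives $K_{2m}$, and $t=2$ gives (2) by Lemma 6.1. Berggren [1] proved that a finite vertex- and arc-transitive tournament with more than one vertex is a Paley tournament. So for $t=1$, Lemma 6.3 gives $K_m\veebar\overline K_m$, $\Delta\veebar\overline\Delta$ or $\Pi_m$. For $t=3$, apply this to $\Gamma^*$, noting that $(K_m\veebar\overline K_m)^*\cong K_m\vee\overline K_m$. ∎

*Proof of Corollary 1.4.* For $m=1$ the graph is $K_2$. Otherwise follow the proof above, with $M$ inducing $S_m$. In Lemma 6.1 the two-graph is now empty or complete, giving $K_m\veebar K_m$ or $K_{m,m}$.

In cases (a) and (b) of Lemma 6.3, the group induced by $M^+$ on $\mathcal M$ is transitive and contains $A_m$, but is not 2-transitive. Hence $m=3$ and $R$ is a directed triangle. This gives $\Pi_3=C_6$ and $\Pi_3^*=K_{2,2,2}$. ∎
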